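# Finite-time output-feedback stabilization of networks of semilinear $n+m$ hyperbolic systems: exact rank conditions and optimal settling time for chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ subsystems of $n+m$ first-order hyperbolic PDEs coupled through their boundaries along an arbitrary graph. We prove that two finite rank tests on the boundary matrices are necessary and sufficient for the network to be stabilizable by output feedback whatever its in-domain couplings. When the tests hold, we construct controllers with finite memory for all globally Lipschitz, possibly time-varying, source terms. The state vanishes at time $T^\star$ under state feedback and at time $2T^\star$ under output feedback, where $T^\star$ is the sum of the slowest round-trip times of the subsystems. For a chain actuated at one end and measured at the other, the tests reduce to the rank conditions used by Auriol in the linear case. For every such chain that passes both tests, neither time can be reduced.

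## I. Introduction

Networks of hyperbolic systems describe canals, pipelines, transmission lines and flexible structures [2], [3]. Actuators and sensors are usually available at a few nodes only, so most subsystems must be controlled and observed through their neighbours.

For a single subsystem with one fully actuated boundary, finite-time stabilization is known for linear couplings [4], [5], time-varying couplings [6] and semilinear couplings [7]. **Chains** of $2\times2$ subsystems were treated in [8], [9]. Auriol [1] then stabilized linear time-invariant chains of non-scalar subsystems in finite time, without an explicit settling time. His state feedback requires the forward transmission matrices to be onto, and his output feedback requires them to be invertible. He regards these conditions as conservative. With delay-robustness in view, he also assumes that the uncoupled open loop is exponentially stable.

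For **general networks**, most results concern a given linear model. Frequency-domain controllability criteria appear in [10]. Braun, Auriol and Brivadis [11] obtain exponential stabilization by state feedback under a spectral condition that depends on the couplings, together with the same open-loop assumption. For wave equations, controllability has been derived from the geometry of the graph [12]–[14].

We determine which networks can be stabilized for *all* in-domain couplings, and how fast. We improve the main theorem of [1] in three ways.

1. **Arbitrary graphs and nonlinear couplings** (Theorems 1 and 2). Under two rank tests, we obtain global stabilization in time $T^\star$ by state feedback and $2T^\star$ by output feedback. Cycles and semilinear, time-varying couplings are allowed. No open-loop stability is needed.
2. **Necessity** (Theorem 3). If a test fails, some constant linear coupling makes stabilization impossible. In particular, the rank conditions of [1] cannot be weakened in a result that covers all couplings.
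3. **Optimal time** (Theorems 4 and 5). For every chain with invertible transmission matrices, $T^\star$ and $2T^\star$ are the smallest settling times valid for all admissible couplings. Both bounds are also attained within the linear time-invariant class of [1].

For $N=1$, $T^\star$ is Russell's time. It can often be reduced when the couplings do not depend on time; see the survey [15]. Coron and Nguyen [16] showed that it is optimal for smooth time-varying couplings when the boundary matrix has a particular structure. Our couplings are only bounded, but we cover all reflection matrices, all $N$, and output feedback.

Several ideas come from earlier work. The recursion on virtual inputs and predictors follows [1], [9]. Prescribing the state at the far boundary in place of a backstepping transformation follows [7]. Solving the equations sidewise is classical [17]. Our rank tests are analogous to the zero forcing rule for strong structural controllability of finite-dimensional systems [18].

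Section II states the problem. Sections III and IV construct the controllers. Sections V and VI prove necessity and optimality. Well-posedness results are collected in the Appendix.

### A. Notations

We write $|\cdot|$ for the maximum norm of a vector, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the $L^2$ product and norm, summed over all components. For a memory length $H$, we set $\eta_{[t]}(\theta)=\eta(t+\theta)$, $-H\le\theta<0$. All functions are Borel, locally bounded and defined at every point.

View a vector-valued function as a scalar function on a disjoint union of domains. A family of maps $\Phi_t$ acting on bounded Borel functions is **regular** if $\Phi_t(0)=0$, if $\Phi_t(a_t)$ is jointly Borel whenever $a_t$ is, and if
$$|\Phi_t(a)-\Phi_t(b)|(P)\le\int|a-b|\,d\nu_P .$$
Here $(\nu_P)$ is a Borel family of positive measures of uniformly bounded mass, independent of $t$, and time arguments are counted from $t$. Point evaluations, constant matrices and compositions of regular families are regular.

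## II. Problem under consideration

### A. Interconnection with an arbitrary structure

For $1\le i\le N$, the function $w_i=(u_i,v_i)\in\mathbb R^{n_i}\times\mathbb R^{m_i}$, with $n_i,m_i\ge1$, satisfies
$$\partial_tw_i+\Lambda_i\partial_xw_i=f_i(t,x,w_i),\qquad x\in[0,1].\tag{1}$$
Here $\Lambda_i=\operatorname{diag}(\lambda_i^1,\dots,\lambda_i^{n_i},-\mu_i^1,\dots,-\mu_i^{m_i})$ is constant, with $0<\lambda_i^1<\dots<\lambda_i^{n_i}$ and $0<\mu_i^1<\dots<\mu_i^{m_i}$. We set
$$\tau_i=\frac1{\lambda_i^1}+\frac1{\mu_i^1},\qquad T^\star=\sum_{i=1}^N\tau_i .$$
The coupling $f=(f_i)$ is **admissible** if it is Borel, vanishes at $w_i=0$, and is Lipschitz in $w_i$ with a constant $L$ independent of $(t,x)$.

The incoming and outgoing traces are $w^{\rm in}=(u_i(t,0),v_i(t,1))_i$ and $w^{\rm out}=(u_i(t,1),v_i(t,0))_i$. The interconnection, the input $U$ and the measurement $y$ are described by arbitrary real matrices:
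$$w^{\rm in}=Mw^{\rm out}+BU,\qquad y=Cw^{\rm out}.\tag{2}$$
The chain of [1] is the special case
$$\begin{aligned}u_i(t,0)&=Q_{i,i}v_i(t,0)+Q_{i,i-1}u_{i-1}(t,1),\\ v_i(t,1)&=R_{i,i}u_i(t,1)+R_{i,i+1}v_{i+1}(t,0),\end{aligned}\tag{3}$$
with $Q_{1,0}u_0(t,1)=U(t)$, $R_{N,N+1}=0$ and $y=u_N(t,1)$.

Solutions satisfy (1) in integrated form along every characteristic, and (2) at every time. The **state** $w(t)$ consists of the $u_i(t,\cdot)$ on $(0,1]$ and the $v_i(t,\cdot)$ on $[0,1)$. It contains $w^{\rm out}(t)$ and does not depend on $U(t)$.

### B. Structural assumptions

A **port** is an end $p=(i,0)$ or $p=(i,1)$ of a subsystem, and $w_p\in\mathbb R^{n_i+m_i}$ is the full trace there. Define matrices $A_p$ and $C_p$ by
$$w^{\rm in}-Mw^{\rm out}=\sum_pA_pw_p,\qquad Cw^{\rm out}=\sum_pC_pw_p .$$
For a set $Z$ of subsystems, let $\partial Z$ be the set of their ports, and put
$$\mathcal R(Z)=\operatorname{Im}B+\sum_{p\in\partial Z}\operatorname{Im}A_p,$$
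$$\mathcal N(Z)=\Big\{(b_p):\ \sum_pA_pb_p=0,\ \sum_pC_pb_p=0,\ b_p=0\text{ for }p\in\partial Z\Big\}.$$

**Assumption 1.** There are an ordering $i_1,\dots,i_N$ of the subsystems and ports $p_k$ of $i_k$ such that $\operatorname{Im}A_{p_k}\subset\mathcal R(\{i_1,\dots,i_{k-1}\})$ for all $k$.

**Assumption 2.** There are an ordering $i_1,\dots,i_N$ and ports $p_k$ of $i_k$ such that $b_{p_k}=0$ for all $b\in\mathcal N(\{i_1,\dots,i_{k-1}\})$ and all $k$.

The two orderings may differ. Both tests become easier as $Z$ grows, so each assumption is decided by a **greedy procedure**. Start from $Z=\emptyset$ and repeatedly add any subsystem with a port that passes the test. The assumption holds exactly when all subsystems are added. This takes $O(N^2)$ rank computations and involves neither the speeds nor $f$.

**Lemma 1.** *For the chain (3), Assumption 1 holds if and only if all $Q_{i+1,i}$ are onto. Assumption 2 holds if and only if they are all one-to-one.*

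*Proof.* Call $(i,+)$ and $(i,-)$ the rows that prescribe $u_i(t,0)$ and $v_i(t,1)$. The image of $A_{(i,0)}$ is the sum of the rows $(i,+)$ and of $\operatorname{Im}R_{i-1,i}$, placed in the rows $(i-1,-)$. The image of $A_{(i,1)}$ is the sum of the rows $(i,-)$ and of $\operatorname{Im}Q_{i+1,i}$, placed in the rows $(i+1,+)$. For $Z=\emptyset$, only $(1,0)$ passes. For $Z=\{1,\dots,k\}$, the space $\mathcal R(Z)$ consists of all rows of the first $k$ subsystems and of $\operatorname{Im}Q_{k+1,k}$. Only $(k+1,0)$ can pass, and it does exactly when $Q_{k+1,k}$ is onto.

Elements of $\mathcal N(Z)$ are determined by their outgoing components. For $Z=\emptyset$, the only constraint on them is $u_N(1)=0$, so only $(N,1)$ passes. For $Z=\{k+1,\dots,N\}$, the only constraint on those of the first $k$ subsystems is $Q_{k+1,k}u_k(1)=0$. Only $(k,1)$ can pass, and it does exactly when $Q_{k+1,k}$ is one-to-one. ∎

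**Remark 1.** The case of an actuator at an interior node is raised in [1]. If $U$ enters only $u_k(t,0)$, with $k\ge2$, Assumption 1 always fails. Indeed, if $R_{k-1,k}\ne0$, no port passes at the first step. If $R_{k-1,k}=0$, no subsystem $i<k$ is ever added. On the other hand, a ring with surjective $Q_{i+1,i}$ satisfies Assumption 1 when both incoming traces at one node are fully actuated.

### C. Toward a recursive design

Our controllers have the form
$$\eta(t)=\mathcal F_t\big(w(t),\eta_{[t]}\big),\qquad U(t)=J\eta(t),\tag{4}$$
where $\eta$ is finite-dimensional, $J$ is a matrix and $\mathcal F$ is regular. The controller is an **output feedback** if $\mathcal F_t$ depends on $w(t)$ only through $y(t)$. It has **settling time** $T$ if $w(t)=0$ and $\eta(t)=0$ for $t\ge t_0+T$, for every initial time $t_0$, initial state and initial memory.

By Lemma 4 in the Appendix, the closed loop is well posed, and its flow is Lipschitz in $L^2$ on bounded time intervals. The flow therefore extends to $L^2$ data. A finite settling time then gives, for every $\omega>0$,
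$$\|w(t)\|+\|\eta_{[t]}\|\le K_\omega e^{-\omega(t-t_0)}\big(\|w(t_0)\|+\|\eta_{[t_0]}\|\big).\tag{5}$$

We remove the subsystems one at a time. Each removed subsystem is made to act as a pure input delay for the remaining network.

## III. State-feedback controller

### A. Removal of one subsystem

Let Assumption 1 hold. After renumbering, and replacing $x$ by $1-x$ in the first subsystem if necessary, we have $i_1=1$ and $p_1=(1,0)$. Thus $\operatorname{Im}A_{(1,0)}\subset\operatorname{Im}B$. Set $d=1/\lambda_1^1$ and $w'=(w_2,\dots,w_N)$.

Let $\Pi_0$ delete the rows that prescribe $u_1(t,0)$. For an auxiliary input $U'$, consider the condition
$$\Pi_0\Big(\sum_{p\ne(1,0)}A_pw_p-BU'\Big)=0.\tag{6}$$
It gives $v_1(t,1)$ and $w'^{\,\rm in}$ as linear functions of $U'$, $u_1(t,1)$ and $w'^{\,\rm out}$. Its rows for the subsystems $2,\dots,N$ read
$$w'^{\,\rm in}=M'w'^{\,\rm out}+B'\big(u_1(t,1),U'\big).$$
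This defines the **reduced network**, whose input is $(u_1(t,1),U')$.

**Property 1.** *The reduced network satisfies Assumption 1. Moreover, traces satisfying (6) satisfy the boundary condition in (2) with*
$$U=U'+B^\dagger\Big(\sum_pA_pw_p-BU'\Big),\tag{7}$$
*where $B^\dagger$ is the Moore–Penrose inverse of $B$.*

*Proof.* Let $\Pi$ keep the rows of the subsystems $2,\dots,N$. The port matrices of the reduced network are the $\Pi A_p$. Since $\Pi$ annihilates the columns of $A_{(1,1)}$ that multiply $v_1(t,1)$, we have
$$\operatorname{Im}B'=\Pi(\operatorname{Im}B+\operatorname{Im}A_{(1,1)})=\Pi\,\mathcal R(\{1\}).$$
Applying $\Pi$ to the inclusions of Assumption 1 proves the first claim.

The kernel of $\Pi_0$ is spanned by the columns of $A_{(1,0)}$ that multiply $u_1(t,0)$. By (6), the vector $\sum_pA_pw_p-BU'$ therefore lies in $\operatorname{Im}A_{(1,0)}\subset\operatorname{Im}B$. Hence (7) gives $BU=\sum_pA_pw_p$. ∎

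### B. Output trajectory tracking and state prediction

Fix a time $t$, a state $w(t)$ and a signal $V=(r,U')$ on $[t,\infty)$. The **tracking problem** consists of (1) and (6) for times $s\ge t$, the initial state $w(t)$, and
$$u_1^j(s,1)=r^j(s)\qquad\text{for } s\ge t+1/\lambda_1^j,\quad 1\le j\le n_1 .\tag{8}$$
No condition is imposed at the port $(1,0)$.

**Property 2.** *The tracking problem has a unique solution $\hat w$. Moreover:*

1. *The state $\hat w'(t+d)$ is a regular function of $w(t)$ and $V|_{[t,t+d)}$.*
2. *The traces $\hat w_p(t)$ are regular functions of $w(t)$ and $V|_{[t,t+d]}$.*
3. *For $t_1\ge t$, the restriction of $\hat w$ to $s\ge t_1$ solves the tracking problem started at time $t_1$ from $\hat w(t_1)$.*

*Proof.* Lemma 3(c) gives existence and uniqueness by letting $h\to\infty$, and gives item 2 with $h=d$. Its last variant shows that $\hat u_1(\cdot,1)$ on $[t,t+d)$ is a regular function of $w(t)$ and $V|_{[t,t+d)}$. Item 1 follows from Lemma 3(a) applied to the reduced network. Item 3 holds because the conditions (8) for $t_1$ are among those for $t$. ∎

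### C. Recursive state-feedback stabilization

**Theorem 1.** *Under Assumption 1, for every admissible $f$ there is a controller (4) with settling time $T^\star$, and (5) holds. The controller is time-invariant if $f$ is, and linear if $f$ is.*

*Proof.* We argue by induction on $N$. For $N=0$, take $\mathcal F=0$. For $N\ge1$, Property 1 and the induction hypothesis give a controller $(\mathcal F',J')$ for the reduced network, with memory length $H'$ and settling time $T'=T^\star-\tau_1$.

*The controller.* Let $\eta=(U,\xi)$ and $H=\max(H',d)$, and set
$$V(s)=(r(s),U'(s))=J'\xi(s-d).$$
At time $t$, the memory provides $V$ on $[t,t+d)$. Using item 1 of Property 2, define
$$\xi(t)=\mathcal F'_{t+d}\big(\hat w'(t+d),\xi_{[t]}\big).\tag{9}$$
This provides $V(t+d)$. Using item 2, define $U(t)$ by (7), with the traces $\hat w_p(t)$. The resulting map is a composition of regular maps. It inherits linearity and time-invariance from $f$.

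*The closed-loop solution.* Take $t_0=0$. By uniqueness (Lemma 4), it suffices to construct one closed-loop solution. The initial memory gives $V$ on $[0,d)$, and hence a state $\hat w'(d)$. Start the reduced closed loop at time $d$ from this state, with memory $\eta'_{[d]}=\xi_{[0]}$. Set $\xi(t)=\eta'(t+d)$ for $t\ge0$. Now $V$ is defined on $[0,\infty)$. Let $w$ solve the tracking problem started at time $0$, and define $U$ by (7).

By Property 1, $w$ solves the original network with input $U$. By (8), $u_1(s,1)=r(s)$ for $s\ge d$. Thus, from time $d$ on, $w'$ solves the reduced network with input $V=J'\eta'$, and it coincides with the reduced closed-loop solution. By item 3 of Property 2, the function $\hat w$ computed at any time $t\ge0$ is a restriction of $w$. Hence (9) and the formula for $U(t)$ hold at all times, and we have found the closed-loop solution.

*The settling time.* For $s\ge d+T'$, the state $w'(s)$ and the signal $V(s)$ vanish. Then $u_1(s,1)=0$ by (8), and $v_1(s,1)=0$ by (6). Sidewise uniqueness (Lemma 3(b)) gives $w_1(s,x)=0$ for $s\ge d+T'+(1-x)/\mu_1^1$. Since $d+T'+1/\mu_1^1=T^\star$, the state and all traces vanish for $t\ge T^\star$. So do $U$ and $\xi$. ∎

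## IV. State estimation and output-feedback stabilization

### A. Estimation of the state

As in [1], we first recover a delayed state and then predict the current one.

**Property 3.** *Under Assumption 2, there is a regular family $\mathcal O_t$ such that every solution defined on $[t-T^\star,t]$ satisfies*
$$w(t)=\mathcal O_t\big(y|_{[t-T^\star,t]},\,U|_{[t-T^\star,t)}\big).$$
*It is time-invariant if $f$ is, and linear if $f$ is.*

*Proof.* Changing $U$ at the single time $t$ affects neither $w(t)$ nor $y$ on $[t-T^\star,t]$. We may thus set $U(t)=0$.

By Assumption 2, $w_{p_k}(s)$ is a fixed linear function of $\sum_pA_pw_p(s)=BU(s)$, of $y(s)$, and of the traces at time $s$ of the subsystems $i_1,\dots,i_{k-1}$. Suppose that these are known on an interval $I_{k-1}$, starting with $I_0=[t-T^\star,t]$. Lemma 3(b) then determines $w_{i_k}$ on $I_k\times[0,1]$, where $I_k\subset I_{k-1}$ is a closed interval shorter by $\tau_{i_k}$.

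After $N$ steps, $I_N$ is a single time, at which the whole state is known. Solving the Cauchy problem from that time gives $w(t)$. Each step is defined for arbitrary signals and is regular by Lemma 3. ∎

### B. Stabilizing output-feedback controller

**Theorem 2.** *Under Assumptions 1 and 2, for every admissible $f$ there is an output feedback (4) with settling time $2T^\star$, and (5) holds. It is time-invariant if $f$ is, and linear if $f$ is.*

*Proof.* Append $y$ to the signal $\eta$ of Theorem 1, and take $H\ge T^\star$. In the controller, replace $w(t)$ by the estimate of Property 3. This gives an output feedback (4), and the closed loop is well posed by Lemma 4.

For $t\ge t_0+T^\star$, the estimate is exact. From that time on, the solution follows the state-feedback loop with some initial memory. By Theorem 1, it vanishes for $t\ge t_0+2T^\star$. ∎

## V. Necessity of the structural assumptions

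The negative results are not restricted to controllers of the form (4). A **causal output feedback** is any rule giving $U(t)$ in terms of $t$ and $y|_{[0,t]}$ for which the closed loop is uniquely solvable on every interval $[0,T]$.

We use two facts about linear couplings $f_i=\Sigma_i(t,x)w_i$. First, call a solution $\bar w$ **invisible** on $[0,T]$ if it has $U=0$ and $y=0$ there. Adding $\bar w$ to a closed-loop solution gives another one. Hence the closed-loop solutions starting from $0$ and from $\bar w(0)$ differ by $\bar w$ on $[0,T]$.

Second, if $\phi$ solves the adjoint equations $\partial_t\phi_i+\Lambda_i\partial_x\phi_i=-\Sigma_i^\top\phi_i$, integration along characteristics gives, for almost every $t$,
$$\frac d{dt}\langle\phi,w\rangle=\sum_i\Big((\phi_i^\top\Lambda_iw_i)(t,0)-(\phi_i^\top\Lambda_iw_i)(t,1)\Big).\tag{10}$$

**Theorem 3.** *Let $\gamma>0$.*

1. *If Assumption 1 fails, there are constant matrices $\Sigma_i$ and an initial state such that $\|w(t)\|\ge e^{\gamma t}\|w(0)\|>0$ for every input.*
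2. *If Assumption 2 fails, there are constant matrices $\Sigma_i$ for which the network has a nonzero invisible solution $e^{\gamma t}\psi(x)$.*

*In either case, no causal output feedback makes all solutions tend to zero.*

*Proof.* If $a$ and $b$ are nonzero vectors in dimension at least two, then $e^Ga=b$ for some real matrix $G$: combine a plane rotation and a dilation. Recall also that a real vector space is not a finite union of proper subspaces. In each case, let $Z$ be the proper subset at which the greedy procedure stops. Set $\psi_i=0$ and $\Sigma_i=0$ for $i\in Z$.

1\. For $p\notin\partial Z$, the map $A_p^\top$ is not identically zero on $\mathcal R(Z)^\perp$. Choose $h\in\mathcal R(Z)^\perp$ with $A_p^\top h\ne0$ for all such $p$. For $i\notin Z$, choose $\psi_i(x)=e^{xG_i}\psi_i(0)$ with
$$\Lambda_i\psi_i(0)=A_{(i,0)}^\top h,\qquad-\Lambda_i\psi_i(1)=A_{(i,1)}^\top h .$$
These identities also hold for $i\in Z$, where both sides vanish. With $\Sigma_i^\top=\gamma\,\mathrm{Id}-\Lambda_iG_i$, the function $\phi=e^{-\gamma t}\psi$ solves the adjoint equations. The right-hand side of (10) equals $e^{-\gamma t}h^\top BU=0$. For $w(0)=\psi$, we obtain $\langle\psi,w(t)\rangle=e^{\gamma t}\|\psi\|^2$.

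2\. Choose $b\in\mathcal N(Z)$ with $b_p\ne0$ for all $p\notin\partial Z$. For $i\notin Z$, take $\psi_i(x)=e^{xG_i}b_{(i,0)}$ with $\psi_i(1)=b_{(i,1)}$, and set $\Sigma_i=\gamma\,\mathrm{Id}+\Lambda_iG_i$. Then $e^{\gamma t}\psi$ solves (1)–(2) with $U=0$ and $y=0$. ∎

Theorems 2 and 3 show that the following are equivalent:

- Assumptions 1 and 2 hold.
- For every constant linear coupling, some causal output feedback makes all solutions tend to zero.
- For every admissible coupling, some output feedback (4) has settling time $2T^\star$.

## VI. Optimality of the settling time for chains

### A. Arbitrary boundary matrices

We construct a solution first and choose the coupling afterwards. In each subsystem, $e_+$ and $e_-$ denote the coordinate vectors of $u^1$ and $v^1$.

**Lemma 2.** *Let $S_1,\dots,S_{N-1}$ be nonzero matrices, $\zeta$ a nonzero vector, and $T^\star-\tau_N/4\le T_1<T^\star$. There are bounded Borel matrices $\Sigma_i(t,x)$ and a bounded solution of $\partial_tw_i+\Lambda_i\partial_xw_i=\Sigma_iw_i$ such that, for $0\le t\le T_1$,*
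$$w_1(t,0)=0,\qquad w_{i+1}(t,0)=S_iw_i(t,1),\qquad w_N(t,1)=\zeta .$$
*For $x\in[\frac14,\frac34]$, the vectors $w_i(0,x)$ and $w_i(T_1,x)$ are constant nonzero multiples of $e_+$ and $e_-$ respectively. For other choices of $\Sigma_i$, one may also multiply $w_1(0,\cdot)$ by any Lipschitz function that is at least $1$, and equal to $1$ outside $(\frac14,\frac34)$.*

*Proof.* It suffices to construct a bounded $w$ whose components are Lipschitz along their characteristics, with $F=(\partial_t+\Lambda\partial_x)w$ satisfying
$$|F|\le K|w|.\tag{11}$$
We then take $\Sigma=Fw^\top/(w^\top w)$ where $w\ne0$, and $\Sigma=0$ elsewhere.

In a given subsystem, let $\sigma_k$ be the reciprocal of the $k$th signed speed. The largest is $\sigma_+=1/\lambda^1$ and the smallest is $\sigma_-=-1/\mu^1$, so $\sigma_+-\sigma_-=\tau$. A *beam* is a function $\theta(x)\mathbf 1_{\{t<c+\sigma_kx\}}e_k$ with $\theta$ Lipschitz. Its *front* is the line $t=c+\sigma_kx$. Its amplitude $\theta$ may vary without violating (11) wherever its support lies inside that of a beam in another component with constant nonzero amplitude.

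*Crossing one subsystem.* Fix a small $\varepsilon\in(0,\frac18)$. Suppose that the trace at $x=0$ is $g\mathbf 1_{\{t<a\}}$ with $g\ne0$. Start with the beams $g^k\mathbf 1_{\{t<a+\sigma_kx\}}e_k$, and let $j$ maximize $\sigma_j$ among the indices with $g^j\ne0$.

- On $[0,\varepsilon/2]$, bring all amplitudes except that of the beam $j$ to zero.
- If $e_j\ne e_+$, introduce a beam in the direction $e_+$ whose front crosses that of the beam $j$ at $x=\varepsilon$. Raise its amplitude from $0$ to $1$ on $[\varepsilon/2,\varepsilon]$. Then bring the amplitude of the beam $j$ to zero on $[\varepsilon,2\varepsilon]$.
- A single beam $\alpha\mathbf 1_{\{t<a'+\sigma_+x\}}e_+$ remains, with $\alpha\ne0$ and $a-\tau\varepsilon\le a'\le a$. Call it the *carrier*.
- If $i<N$ and $S_ie_+=0$, choose $k$ with $S_ie_k\ne0$. Introduce a beam in the direction $e_k$ whose front crosses that of the carrier at $x=1-\varepsilon$. Raise its amplitude from $0$ to $1$ on $[1-\varepsilon,1]$.

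Each change satisfies the support condition, so (11) holds. The function is supported in $\{t<a+\sigma_+x\}$. For $i<N$, we have $S_iw_i(t,1)=\tilde g\mathbf 1_{\{t<\tilde a\}}$ with $\tilde g\ne0$ and
$$a+\sigma_+-2\tau\varepsilon\le\tilde a\le a+\sigma_+ .$$
Reversing time gives the same construction for a trace $g\mathbf 1_{\{t>b\}}$. Its carrier has direction $e_-$, and its support lies in $\{t>b+\sigma_-x\}$.

*Crossing the chain.* Start both constructions in subsystem 1, with $a_1=0$, $b_1=T_1$ and any $g\ne0$. Iterate them along the chain and add the results. Since $b_i-a_i\ge T_1-\sum_{k<i}\tau_k$, the two supports are disjoint in the subsystems $i<N$, and for $x\le\frac34$ in subsystem $N$.

In subsystem $N$, the two carriers satisfy
$$b_N'-a_N'\le\tau_N-(T^\star-T_1)+4\varepsilon T^\star<\tau_N$$
for small $\varepsilon$. Hence there is $x_1\in(\frac34,1)$ such that their supports cover all times when $x\ge x_1$. Let $\alpha_+$ and $\alpha_-$ be their amplitudes. On the first half of $[x_1,1]$, interpolate linearly in $x$ between the sum of the carriers and the constant vector $\alpha_+e_++\alpha_-e_-$. On the second half, follow a Lipschitz path of nonzero vectors from this vector to $\zeta$. In this layer $F$ is bounded and $|w|$ is bounded away from zero, so (11) holds.

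Finally, $a_i'\ge-2\varepsilon T^\star$ and $b_i'\le T_1+2\varepsilon T^\star$. For small $\varepsilon$ and $x\in[\frac14,\frac34]$, the point $(0,x)$ thus lies in the first carrier only, and $(T_1,x)$ in the second only. Multiplying a carrier by a function of $x$ as in the statement preserves (11). ∎

**Theorem 4.** *Consider any chain (3) whose matrices $Q_{i+1,i}$ are invertible. The speeds and the other boundary matrices are arbitrary.*

1. *For each $T<T^\star$, there are a bounded linear coupling $\Sigma_i(t,x)$ and an initial state that no input steers to zero at time $T$.*
2. *For each $T<2T^\star$, there is a bounded linear coupling for which no causal output feedback makes all solutions vanish for $t\ge T$.*

*Proof.* Since $Q_{i+1,i}$ is invertible, the two conditions at the $i$th junction are equivalent to $w_i(t,1)=E_iw_{i+1}(t,0)$ for a nonzero matrix $E_i$. Take $T_1<T^\star$ close to $T^\star$.

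1\. Apply Lemma 2 with $S_i=\Lambda_{i+1}^{-1}E_i^\top\Lambda_i$. Choose $\zeta\ne0$ such that $\Lambda_N\zeta$ is orthogonal to all vectors $(u,R_{N,N}u)$. Call the solution $\phi$, and take minus the transpose of its coupling as the coupling of the chain. Every boundary term in (10) cancels, whatever the input. Thus $\langle\phi,w\rangle$ is constant on $[0,T_1]$. For $w(0)=\phi(0)$, this constant is nonzero. Choose $T_1\ge T$.

2\. Apply Lemma 2 to the chain read from right to left. Use the matrices $E_i$ and the vector $\zeta=(Q_{1,1}v,v)$ with $v\ne0$, written in the reflected coordinates. This gives a coupling on $[0,T_1]$ and an invisible solution $\bar w$. In the original coordinates, $\bar w_i(T_1,\cdot)$ is a nonzero multiple of $e_+$ on $[\frac14,\frac34]$.

On $(T_1,2T_1]$, use the coupling and the adjoint solution of item 1, shifted by $T_1$. Then $\phi_1(T_1,\cdot)$ is also a nonzero multiple of $e_+$ on $[\frac14,\frac34]$. By the last assertion of Lemma 2, we can arrange that $\langle\phi(T_1),\bar w(T_1)\rangle\ne0$.

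The closed-loop solutions starting from $0$ and from $\bar w(0)$ differ by $\bar w(T_1)$ at time $T_1$. The product of each with $\phi$ is constant on $[T_1,2T_1]$. They cannot both vanish at time $2T_1$. Choose $2T_1\ge T$. ∎

### B. Constant couplings

**Theorem 5.** *For all speeds and dimensions with $n_1=\dots=n_N$, there is a chain with constant linear couplings, satisfying all the assumptions of [1], for which both conclusions of Theorem 4 hold for every $T$ in the stated ranges.*

*Proof.* Take $Q_{i+1,i}=\mathrm{Id}$, $(R_{i,i+1})_{11}=1$ and $(Q_{1,1})_{11}=(R_{N,N})_{11}=\frac12$. Set all other boundary coefficients to zero. The uncoupled open loop is exponentially stable, since its only loop has gain $\frac14$. The only coupling is the term $(1+\mu_i^1/\lambda_i^1)u_i^1$ in the equation of $v_i^1$.

Concatenate the subsystems into $X\in[0,N]$. Let $D(X)$ and $E(X)$ be the travel times of $u^1$ and $v^1$ between $0$ and $X$. Put $D=D(N)$ and $E=E(N)$, so that $D+E=T^\star$. Every function $z$ on $[-T^\star,\infty)$ gives a solution for the first components:
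$$u^1(t,X)=z(t-D(X)),\qquad v^1(t,X)=\tfrac12z(t-T^\star+E(X))+\int_{t-T^\star+E(X)}^{t-D(X)}z .$$
Its input and output are
$$U^1(t)=z(t)-\tfrac14z(t-T^\star)-\tfrac12\int_{t-T^\star}^tz,\qquad y^1(t)=z(t-D).$$
Volterra equations of the second kind are uniquely solvable, so every initial state and input arise in this way. If the state vanishes at time $T$, the formula for $u^1$ gives $z=0$ on $[T-D,T)$. The formula for $v^1$ then gives
$$z=0\quad\text{on }[T-T^\star,T).\tag{12}$$
The initial state with $z=1$ on $[-T^\star,0)$ therefore cannot be steered to zero before $T^\star$.

Now let $0<\varepsilon<E$ and $\chi=\mathbf 1_{(E-\varepsilon,E)}$. Take $v^1(0,X)=\chi(E(X))$, all other initial components zero, and $U=0$. Then $z=0$ on $[-D,0)$, and
$$z(t)=\tfrac12\chi(t)+\tfrac12\int_0^tz,\qquad 0\le t<T^\star .$$
Thus $z=0$ on $[-D,E-\varepsilon]$ and $z>0$ on $(E-\varepsilon,T^\star)$. This solution is invisible on $[0,T^\star-\varepsilon]$. Under any causal output feedback, two closed-loop solutions therefore have different values of $z$ throughout $(E-\varepsilon,T^\star-\varepsilon)$. By (12), they cannot both vanish for $t\ge T$ if $T<2T^\star-\varepsilon$. Let $\varepsilon\to0$. ∎

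## VII. Conclusion and perspectives

Two rank tests characterize the networks that can be stabilized by output feedback for all in-domain couplings. For the chains of [1], the optimal uniform settling times are $T^\star$ with state feedback and $2T^\star$ with output feedback.

For other networks, we prove these times only as upper bounds, and the exact time remains to be found. A network that fails a test may still be stabilizable for a particular coupling, which is the subject of spectral results such as [11]. Our controllers use the exact model, and we make no claim of robustness to delays.

## Appendix: Technical lemmas

**Lemma 3.** *For bounded Borel data, each problem below has a unique bounded Borel solution, which is a regular function of the data. The solution map is linear if $f$ is, and independent of $t$ if $f$ is.*

*(a) The Cauchy problem (1)–(2) on $[t,t+h]$. The state $w(t+h)$ depends only on $w(t)$ and $U|_{[t,t+h)}$.*

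*(b) The sidewise problem for subsystem $i$, with the trace $w_p$ given on $[t,t+h]$, $h\ge\tau_i$. Its domain is*
$$t+\rho\,\ell^{\rm in}\le s\le t+h-\rho\,\ell^{\rm out}.$$
*Here $\rho\in[0,1]$ is the distance to $p$, and $\ell^{\rm in}$, $\ell^{\rm out}$ are the longest transit times of the components entering and leaving at $p$. Their sum is $\tau_i$.*

*(c) The tracking problem with $V$ given on $[t,t+h]$, $h\ge d$. Its domain is $t\le s\le t+h-(1-x)d$ in subsystem 1 and $t\le s\le t+h$ in the others. The statement also holds with strict upper inequalities and $V$ given on $[t,t+h)$.*

*Proof.* In each problem, the value of a component at a point $P=(s,x)$ equals its value at a foot $P_0$, plus or minus the time integral of the source along the characteristic segment from $P$ to $P_0$. The value at $P_0$ is either a datum or a *reflection*, that is, a linear combination of inputs and outgoing traces at that time.

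In (a), all segments run backward in time. In (b), they run to the port $p$. In (c), they run backward, except that the segment of $u_1^j$ runs forward to $x=1$ when $x\le\lambda_1^j(s-t)$. In each case, segments stay in the domain. For (c), note that $s+(1-x)d$ does not increase along the forward segments or those of $v_1$, while the backward segments of $u_1^j$ stay in $\{s<t+xd\}$.

We need a bounded Borel function $\varphi$ and a constant $c>0$ with two properties:

- Along each segment from $P$ to $P_0$, $\varphi$ decreases by at least $c$ times the elapsed time.
- At a given time, $\varphi$ has the same value at all ports involved in reflections.

In (a), take $\varphi=s-t$. In (b), take $\varphi=\rho$.

In (c), let $k(s,x)$ be the number of indices $j$ with $x\le\lambda_1^j(s-t)$. These are the indices of the $k$ fastest components of $u_1$. Choose $c_k>0$ below their speeds and above the speeds of the other components of $u_1$. With $\Gamma=\max_k1/c_k$, set
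$$\varphi(s,x)=s-t-\frac{x}{c_{k}}+\Gamma k,\qquad k=k(s,x),$$
in subsystem 1, and use $\varphi(s,1)$ in the other subsystems. The ratio $x/(s-t)$ does not decrease along any segment of subsystem 1, so $k$ does not increase. When $k$ drops, $\varphi$ does not jump upward, by the choice of $\Gamma$. While $k$ is constant, $d\varphi=(1-\lambda/c_k)\,ds$ along a characteristic of signed speed $\lambda$. Forward segments have $\lambda>c_k$ and backward segments have $\lambda<c_k$. Both properties follow.

Let $K_0\ge1$ bound the absolute row sums of the reflection matrix, and use the norm
$$\max\Big\{\sup e^{-\kappa\varphi}|w|,\ 4K_0\sup e^{-\kappa\varphi}|w^{\rm out}|\Big\},$$
where the second supremum concerns the traces used in reflections. The integral terms have Lipschitz constant $O(1/\kappa)$. Reflections contribute at most $\frac14$ to the first supremum. A segment joining an outgoing trace to a reflection crosses a whole subsystem, so reflections contribute $O(e^{-\kappa ch_0})$ to the second, where $h_0$ is the shortest transit time. For large $\kappa$, the integral equations are a contraction. Joint measurability, linearity and time-invariance pass to the limit of the Picard iterates.

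Replace each boundary coefficient by its modulus and each source by $L$ times the sum of the components. The difference $\delta w$ of two solutions then satisfies, componentwise,
$$|\delta w|\le\mathcal T|\delta w|+\mathcal D|\delta(\text{data})|,\tag{13}$$
where $\mathcal T$ and $\mathcal D$ are positive kernel operators independent of $t$. The same estimates show that $\mathcal T$ is a contraction for large $\kappa$. Hence $\sum_{n\ge0}\mathcal T^n\mathcal D$ is a kernel of bounded mass, which proves regularity.

Finally, in (a), a segment starting at a point of the state $w(t+h)$ has positive length and lies, except for that point, in $\{s<t+h\}$. Thus $U(t+h)$ is not used. ∎

**Lemma 4.** *For every controller (4) and all bounded Borel initial states and memories, the closed loop has a unique solution. For every $T$, there is $K_T$, independent of $t_0$, such that any two solutions satisfy*
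$$\|\delta w(t)\|+\|\delta\eta_{[t]}\|\le K_T\big(\|\delta w(t_0)\|+\|\delta\eta_{[t_0]}\|\big),\qquad t_0\le t\le t_0+T .$$

*Proof.* Take $t_0=0$ and fix the initial data. For $\eta$ on $[0,T]$, let $w$ be the open-loop solution with input $J\eta$, and set $(\mathcal G\eta)(t)=\mathcal F_t(w(t),\eta_{[t]})$.

Given two signals, extend the differences $\delta\eta$ and $\delta w$ by zero to negative times. For each $t\le T$, they satisfy (13) for the Cauchy problem on $[t-T,t]$, with zero initial data. Since the state at time $t$ does not use $U(t)$, the regularity of $\mathcal F$ gives
$$|\delta(\mathcal G\eta)(t)|\le\int_{(0,T]}|\delta\eta(t-\theta)|\,\nu(d\theta)$$
for a finite measure $\nu$ independent of $t$. Choose $\kappa$ with $\int_{(0,T]} e^{-\kappa\theta}\nu(d\theta)\le\frac12$. Then $\mathcal G$ is a contraction in the supremum norm with weight $e^{-\kappa t}$, which gives existence and uniqueness. By Young's inequality, it is also a contraction in the weighted $L^2$ norm.

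Any two open-loop solutions satisfy
$$\sup_{t\le T}\|\delta w(t)\|+\sup_x\|\delta w(\cdot,x)\|_{L^2(0,T)}\le K\big(\|\delta w(0)\|+\|\delta U\|_{L^2(0,T)}\big).\tag{14}$$
Indeed, on an interval $[0,t]$ with $t<h_0$, all outgoing traces come from the initial line. Integration along characteristics and Minkowski's inequality bound $\delta w^{\rm out}$, then $\delta w^{\rm in}$, then the left-hand side of (14), by a constant times the data plus $\int_0^t\|\delta w(s)\|\,ds$. Gronwall's lemma and iteration give (14).

By (14), the regularity of $\mathcal F$ and Minkowski's inequality, changing the initial data while keeping $\eta|_{[0,T]}$ fixed changes $\mathcal G\eta$ in $L^2(0,T)$ by at most $K(\|\delta w(0)\|+\|\delta\eta_{[0]}\|)$. Since $\mathcal G$ is an $L^2$ contraction, a bound of the same form holds for its fixed point. One more application of (14) concludes the proof. ∎

## References

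[1] J. Auriol, "Output-feedback stabilization of an underactuated network of $N$ interconnected $n+m$ hyperbolic PDE systems," arXiv:2409.10087, 2024.

[2] G. Bastin and J.-M. Coron, *Stability and Boundary Stabilization of 1-D Hyperbolic Systems*, Birkhäuser, 2016.

[3] R. Dáger and E. Zuazua, *Wave Propagation, Observation and Control in 1-d Flexible Multi-Structures*, Springer, 2006.

[4] L. Hu, F. Di Meglio, R. Vazquez and M. Krstic, "Control of homodirectional and general heterodirectional linear coupled hyperbolic PDEs," *IEEE Trans. Automat. Control*, 61, 2016.

[5] J. Auriol and F. Di Meglio, "Minimum time control of heterodirectional linear coupled hyperbolic PDEs," *Automatica*, 71, 2016.

[6] J.-M. Coron, L. Hu, G. Olive and P. Shang, "Boundary stabilization in finite time of one-dimensional linear hyperbolic balance laws with coefficients depending on time and space," *J. Differential Equations*, 271, 2021.

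[7] T. Strecker, O. M. Aamo and M. Cantoni, "Output feedback boundary control of heterodirectional semilinear hyperbolic systems," *Automatica*, 2020.

[8] T. Strecker and O. M. Aamo, "Output feedback boundary control of series interconnections of $2\times2$ semilinear hyperbolic systems," *IFAC-PapersOnLine*, 2017.

[9] J. Redaud, J. Auriol and S.-I. Niculescu, "Output-feedback control of an underactuated network of interconnected hyperbolic PDE–ODE systems," *Systems Control Lett.*, 2021.

[10] Y. Chitour, S. Fueyo, G. Mazanti and M. Sigalotti, "Approximate and exact controllability criteria for linear one-dimensional hyperbolic systems," arXiv:2310.04088, 2023.

[11] A. Braun, J. Auriol and L. Brivadis, "Stabilization of 1D linear hyperbolic balance laws by integral difference control and application to networks stabilization," arXiv:2607.21060, 2026.

[12] Q. Gu and T. Li, "Exact boundary controllability for quasilinear wave equations in a planar tree-like network of strings," *Ann. Inst. H. Poincaré Anal. Non Linéaire*, 26, 2009.

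[13] S. Avdonin and J. Edward, "Exact controllability for wave equation on general quantum graphs with non-smooth controls," arXiv:2301.10269, 2023.

[14] K. Ammari, A. Duca, R. Joly and K. Le Balc'h, "The graph geometric control condition," arXiv:2503.18864, 2025.

[15] L. Hu and G. Olive, "Control of 1D first-order linear hyperbolic systems: a brief survey," arXiv:2610.00139, 2026.

[16] J.-M. Coron and H.-M. Nguyen, "On the optimal controllability time for linear hyperbolic systems with time-dependent coefficients," arXiv:2103.02653, 2021.

[17] T. Li, *Controllability and Observability for Quasilinear Hyperbolic Systems*, AIMS, 2010.

[18] N. Monshizadeh, S. Zhang and M. K. Camlibel, "Zero forcing sets and controllability of dynamical systems defined on graphs," *IEEE Trans. Automat. Control*, 59, 2014.
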